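\documentclass[12pt]{amsart}
\usepackage{amssymb}
\calclayout

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\Lip}{\operatorname{Lip}}

\title{Loewner sponges of prescribed topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which tame compact subsets of $\R^n$, $n\geq 6$, of codimension at least three can be deformed into Loewner sponges, that is, into Ahlfors $n$-regular sets with empty interior that support a $(1,n)$-Poincar\'e inequality. They are exactly the locally connected continua with the disjoint arcs property. The deformation is a homeomorphism of $\R^n$, as close to the identity as one wishes, and the image supports even a $(1,1)$-Poincar\'e inequality for Lebesgue measure.

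The same conclusion holds for every closed connected smooth hypersurface of $\R^n$ when $n\geq4$, and it fails when $n=3$. In particular, $\R^4$ contains a topological $3$-sphere that is Ahlfors $4$-regular and supports a $(1,1)$-Poincar\'e inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Poincar\'e inequalities and sponges}

Let $Y$ be a compact subset of $\R^n$ with more than one point, equipped with the Euclidean distance and with Lebesgue measure $|\cdot|$. This paper concerns the following question:
\begin{itemize}
\item[] \textit{If $Y$ has empty interior, and yet is Ahlfors $n$-regular and supports a Poincar\'e inequality, then which topological types can $Y$ have, and how can it sit inside $\R^n$?}
\end{itemize}
In the plane only one topological type occurs. We show that in high dimensions there is almost no restriction, and we identify the restriction that remains. The terminology is that of Eriksson-Bique and Gong \cite{EG1}.

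\begin{definition}
The set $Y$ is {\sc Ahlfors $n$-regular} if there is $c>0$ so that $|Y\cap B(x,r)|\geq cr^n$ for $x\in Y$ and $0<r\leq\diam Y$. It satisfies a {\sc $(1,p)$-Poincar\'e inequality} if there is $C\geq 1$ so that
$$
\frac1{|Y\cap B|}\int_{Y\cap B}|u-u_{Y\cap B}|\leq Cr\Big(\frac1{|Y\cap CB|}\int_{Y\cap CB}\Lip[u]^p\Big)^{1/p}
$$
for all Lipschitz $u\colon Y\to\R$ and all balls $B=B(x,r)$ centered on $Y$. Here $u_{Y\cap B}$ is the mean value and $\Lip[u]$ is the pointwise Lipschitz constant.

If $Y$ has both properties and has empty interior, then it is a {\sc $p$-Poincar\'e sponge}. When $p\leq n$ it is called a {\sc Loewner sponge} if $n\geq3$, and a {\sc Loewner carpet} if $n=2$.
\end{definition}

The first examples were the fat Sierpi\'nski carpets of Mackay, Tyson and Wildrick \cite{MTW}. Eriksson-Bique and Gong \cite{EG1,EG2} constructed sponges in all dimensions by removing sparse families of well-separated holes; see also \cite{GR} for the extension properties of fat carpets. Each of these sets contains the boundaries of its holes. It therefore has topological dimension $n-1$, and it cuts $\R^n$ into infinitely many pieces.

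The classification problem was raised in \cite[Section 4.4]{EG1}. It is shown there that every Loewner carpet is homeomorphic to the Sierpi\'nski carpet, and it is pointed out that the planar methods have no counterpart for $n\geq3$.

\subsection{The topological Loewner problem}

Our answer involves one intrinsic condition and one condition on the embedding.

\begin{definition}
A compact metric space $K$ has the {\sc disjoint arcs property} if any two paths $[0,1]\to K$ can be uniformly approximated by paths in $K$ with disjoint images.
\end{definition}

Manifolds of dimension at least three have this property, and so do the Menger compacta of positive dimension. Curves and surfaces do not.

\begin{definition}
A compact set $K\subset\R^n$ is {\sc tame of codimension three} if its topological dimension is at most $n-3$ and, for each $x\in K$ and $\epsilon>0$, there is $\delta>0$ so that every loop in $B(x,\delta)\setminus K$ is null-homotopic in $B(x,\epsilon)\setminus K$.
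\end{definition}

This is the usual $1$-LCC condition. It is preserved by homeomorphisms of $\R^n$. It holds whenever $\cH^{n-2}(K)=0$, because then almost every translate of a polyhedral disk misses $K$.

By an {\sc $\epsilon$-homeomorphism} we mean a compactly supported homeomorphism of $\R^n$ that moves every point by less than $\epsilon$.

\begin{theorem}\label{thm:main}
Let $n\geq6$, and let $K\subset\R^n$ be a nonempty compact set that is tame of codimension three. The following conditions are equivalent:
\begin{enumerate}
\item $K$ is connected, locally connected, and has the disjoint arcs property;
\item for every $\epsilon>0$ there is an $\epsilon$-homeomorphism $h$ such that $h(K)$ is a $1$-Poincar\'e sponge;
\item $K$ is homeomorphic to a Loewner sponge in $\R^d$ for some $d\geq3$.
\end{enumerate}
In addition, suppose that \textup{(1)} holds, that $\epsilon>0$, and that $B$ is a closed ball with $K\subset\inte B$. Then there is a homeomorphism $h$ of $\R^n$ such that $h(K)\subset B$, $|B\setminus h(K)|<\epsilon$, and $h(K)$ is a $1$-Poincar\'e sponge with constants depending only on $n$.
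\end{theorem}

No metric hypothesis is placed on $K$: it need not contain a single rectifiable curve.

By the approximation theorem of \v{S}tan'ko \cite{St2}, a compact space of dimension at most $n-3$ that embeds in $\R^n$, $n\geq5$, also has a tame embedding. So the least possible ambient dimension is attained, within codimension three.

\begin{corollary}\label{cor:abstract}
Let $n\geq6$. A nonempty compact metric space of topological dimension at most $n-3$ is homeomorphic to a Loewner sponge in $\R^n$ if and only if it embeds in $\R^n$ and satisfies Condition \textup{(1)} of Theorem \ref{thm:main}.
\end{corollary}

\subsection{Manifolds of positive volume}

For manifolds we can also treat low codimensions.

\begin{theorem}\label{thm:manifold}
Let $n\geq3$, and let $K\subset\R^n$ be a closed connected smooth submanifold of dimension $1\leq m<n$ with trivial normal bundle. If $m\geq3$, then for every $\epsilon>0$ there is an $\epsilon$-homeomorphism $h$ such that $h(K)$ is a $1$-Poincar\'e sponge. If $m\leq2$, then $K$ is not homeomorphic to any Loewner sponge.
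\end{theorem}

Hypersurfaces and orientable submanifolds of codimension two have trivial normal bundles, and submanifolds of higher codimension with $m\geq3$ fall under Theorem \ref{thm:main}. Thus for every $n\geq4$ there are Ahlfors $n$-regular $3$-spheres and $(n-1)$-spheres in $\R^n$ with a $(1,1)$-Poincar\'e inequality. At the other extreme we obtain the following.

\begin{corollary}\label{cor:menger}
For every $n\geq3$ there is a $1$-Poincar\'e sponge in $\R^n$ that is homeomorphic to the Menger curve.
\end{corollary}

Poincar\'e inequalities on manifolds go back to Semmes \cite{Se}, whose theorem requires the Hausdorff and topological dimensions to agree. Recently Eriksson-Bique and Le Donne \cite{EL} constructed Ahlfors regular metrics of non-integer dimension on $\R^m$, $m\geq3$, with Poincar\'e inequalities. Their metrics are built intrinsically, whereas ours are forced on us by the ambient space. Hyde, Villa and Violo \cite{HVV} enlarge uniformly rectifiable sets to obtain a Poincar\'e inequality, but an enlargement does not retain the topological type.

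Our results leave one case of the problem open.

\begin{question}
Which compact sets of codimension one or two, and which compact sets in dimensions $n=3,4,5$, can be carried onto Loewner sponges by homeomorphisms of $\R^n$?
\end{question}

\subsection{Methodology: drilling a domain vs.\ moving a set}

In place of separated holes, we remove very thin tubes around submanifolds of codimension at least two. A new tube may be attached to old ones. At each scale the resulting set looks like one of finitely many uniform domains, up to a negligible error, so a Poincar\'e inequality holds regardless of the topology. The idea of comparing a set with a simpler one at each scale comes from \cite{EG1}. The reduction of the case $p=1$ to sets of definite density comes from \cite{EG2}.

The main task is to arrange that what survives the drilling is a prescribed set $K$. We alternate two operations. The first stretches arcs of $K$ until $K$ is dense and connected at a very small scale in the current domain. It is modeled on the constructions of monotone maps by Wilson, Walsh and Bestvina \cite{Wi,Wa,Be}. The second shows that the domain then arises from a thin neighborhood of $K$ by attaching small handles of index at least two, whose cocores can be drilled out. This is classical handle trading \cite{Wall}, with size estimates in the spirit of Quinn \cite{Qu}. The two operations together give convergence of our homeomorphisms and of their inverses.

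\subsection{General structure of paper}

Section \ref{sec:int} defines drillings and states the auxiliary results. Section \ref{sec:PI} proves that drilled sets satisfy Poincar\'e inequalities. Section \ref{sec:app} deduces the theorems above. The topological lemmas are proved in Section \ref{sec:top}, which can be read without Section \ref{sec:PI}. Two facts about graphs are left to Appendix \ref{app}.

\section{Intermediate results}\label{sec:int}

\subsection{Notation and basic notions}

The letter $C$ denotes constants that depend only on $n$, and $\|f\|=\sup|f|$. A {\sc smooth domain} is a compact connected smooth $n$-dimensional submanifold of $\R^n$ with boundary. An {\sc $\epsilon$-diffeomorphism} is a smooth $\epsilon$-homeomorphism with smooth inverse.

We use elementary handle theory, as in \cite{Ko}, and corners are rounded or straightened without comment. A handle $D^i\times D^{n-i}$ of index $i$ has {\sc slices} $D^i\times\{y\}$ and {\sc cocore} $\{0\}\times D^{n-i}$. A {\sc round} is the attachment of finitely many disjoint handles of one index. A smooth triangulation gives a handle decomposition with one $i$-handle for each $i$-simplex, and the handles are small when the mesh is small.

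We need two facts about a compact set $K\subset\R^n$, $n\geq5$, that is tame of codimension three. Both are treated in \cite{DV}.
\begin{itemize}
\item[(T1)] (\v{S}tan'ko \cite{St1}, Edwards \cite{Ed}) Let $L$ be a compact subcomplex, of dimension at most two, of a smooth triangulation of $\R^n$. For every $\epsilon>0$ there is an $\epsilon$-homeomorphism $g$, supported within distance $\epsilon$ of $K\cap L$, with $g(K)\cap L=\emptyset$. In particular, closed subsets of $K$ are again tame of codimension three.
\item[(T2)] (Bryant--Seebeck \cite{BS}) If $\alpha$ embeds a finite graph $G$ in $K$, then for every $\epsilon>0$ there is an $\epsilon$-homeomorphism $g$, supported within distance $\epsilon$ of $\alpha(G)$, such that $g\circ\alpha$ is piecewise linear.
\end{itemize}

\subsection{Poincar\'e inequalities via drilling}

Fix a closed convex subset $Q$ of $[0,\infty)\times[1,\infty)$, with smooth boundary, that agrees with this quadrant outside the unit disk about its corner.

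\begin{definition}\label{def:drill}
An {\sc axis} in a smooth domain $N$ is a compact smooth submanifold $Z\subset N$ whose components have codimension at least two, with $\partial Z=Z\cap\partial N$, and which meets $\partial N$ orthogonally.

Choose a tubular neighborhood $e(z,y)$ of $Z$ in $N$, where $y$ is normal to $Z$ at $z$, whose derivative along $Z$ is the identity and whose fibers over $\partial Z$ lie in $\partial N$. Let $t(z)$ be the distance in $Z$ from $z$ to $\partial Z$. For small $\tau>0$, the {\sc drilling of $N$ along $Z$ with radius $\tau$} is the smooth domain
$$
N^\tau=N\setminus\{e(z,y):(t(z),|y|)\notin\tau Q\}.
$$
On a component of $Z$ without boundary, the removed set is $\{|y|<\tau\}$.
\end{definition}

\begin{theorem}\label{thm:drill}
Let $N_0$ be a smooth domain and let $\epsilon>0$. For $k\geq1$, let $N_k$ be the drilling of $N_{k-1}$ along an axis $Z_k$ with radius $\tau_k$. Suppose that each $\tau_k$ lies below a certain positive threshold, which depends only on $\epsilon$, on the previous choices, and on $Z_k$ with its tubular neighborhood. Then $Y=\bigcap_kN_k$ is Ahlfors $n$-regular, satisfies a $(1,1)$-Poincar\'e inequality, and has $|N_0\setminus Y|<\epsilon$. The constants depend only on the similarity class of $N_0$.
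\end{theorem}

Drillings that respect these thresholds are called {\sc thin}. They arise from handles in the following way.

\begin{lemma}\label{lem:handles}
Suppose that a smooth domain $N$ is obtained from $M$ by $l$ rounds of handles, all of index at least two and with slices of diameter less than $\delta$. Then a $C_l\delta$-diffeomorphism carries $M$ onto a domain obtained from $N$ by $l$ thin drillings. Here $C_l$ depends only on $l$.
\end{lemma}

\begin{proof}
The cocores of the last round have codimension at least two and are transverse to $\partial N$. After an arbitrarily small diffeomorphism that preserves $N$, they form an axis. Drill it thinly. By uniqueness of tubular neighborhoods, the result differs by a small diffeomorphism from $N$ with a tube $aD^i\times D^{n-i}$ removed from each handle, for some small $a>0$. Pushing radially along the slices carries this domain onto the one that preceded the last round. The total displacement is at most $3\delta$, however small the radius is. Transport the earlier rounds by the inverse diffeomorphism and repeat.
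\end{proof}

\subsection{Drilling via ``full'' subsets}

Call $K\subset\R^n$ {\sc admissible} if $n\geq6$, $K$ is tame of codimension three, and $K$ satisfies Condition (1) of Theorem \ref{thm:main}. Homeomorphisms of $\R^n$ preserve admissibility.

\begin{definition}\label{def:block}
Let $N$ be a smooth domain with $K\subset\inte N$. A {\sc block structure} on $(N,K)$ consists of a finite cover of $K$ by nonempty, connected, relatively open sets $A_v$, and a cover of $N$ by subcomplexes $B_v$ of some topological triangulation of $N$, such that:
\begin{enumerate}
\item $A_v\subset B_v$, and $B_v$ is connected and simply connected;
\item if $B_v\cap B_w$ is nonempty, then it is connected and $A_v\cap A_w\neq\emptyset$;
\item the indices can be given $n+1$ colors so that $B_v\cap B_w=\emptyset$ whenever $v\neq w$ have the same color.
\end{enumerate}
The sets $B_v$ are called {\sc blocks}.
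\end{definition}

\begin{definition}
A subset $E$ of $N$ is {\sc $\delta$-full} in $N$ if the following hold:
\begin{enumerate}
\item every point of $N$ is joined to $E$ by a path in $N$ of diameter less than $\delta$;
\item if a path $\gamma$ in $N$ joins two points of $E$, then so does a path in $E$ that stays within distance $\delta$ of $\gamma$.
\end{enumerate}
\end{definition}

The next three lemmas are proved in Section \ref{sec:top}.

\begin{lemma}\label{lem:nbhd}
Let $K$ be admissible and let $\epsilon>0$. There are an $\epsilon$-homeomorphism $g$ and a smooth domain $M$ such that $(M,g(K))$ has a block structure with blocks of diameter less than $\epsilon$. Moreover, $M$ is built from the empty set by $n-2$ rounds of handles, of index at most $n-3$ and diameter less than $\epsilon$.
\end{lemma}

\begin{lemma}\label{lem:full}
Let $K$ be admissible, let $(N,K)$ have a block structure, and let $\delta>0$. There is a homeomorphism $g$, supported in $\inte N$, such that $g(K)$ is $\delta$-full in $N$. It is a composition of $n+2$ homeomorphisms with this property: if one of them moves a point $z$, then $z$ and its image lie in the $\delta$-neighborhood of a common block.
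\end{lemma}

\begin{lemma}\label{lem:trade}
Let $n\geq6$, let $N$ be a smooth domain, and let $\delta>0$ be sufficiently small in terms of $N$. Let $M\subset\inte N$ be a smooth domain that is $\delta$-full in $N$ and is built by $n-2$ rounds of handles, of index at most $n-3$ and diameter less than $\delta$. Then a $C\delta$-diffeomorphism carries $M$ onto a domain obtained from $N$ by finitely many thin drillings.
\end{lemma}

The plan for Theorem \ref{thm:main} is now as follows.
\begin{enumerate}
\item Lemma \ref{lem:full} makes $K$ full in the current domain, at a scale of our choice.
\item Lemma \ref{lem:nbhd} encloses $K$ in a domain $M$ with much smaller blocks.
\item Lemma \ref{lem:trade} moves $M$, and $K$ with it, onto a thin drilling of the current domain.
\item After iterating, Theorem \ref{thm:drill} applies to the limit.
\end{enumerate}

\section{Proof that drilled sets satisfy Poincar\'e inequalities}\label{sec:PI}

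\subsection{Initial geometric considerations}

Say that a closed set $D\subset\R^n$ is {\sc $(\Lambda,\rho)$-regular} if, for all balls $B=B(x,r)$ with $x\in D$ and $r\leq\rho$ and for all Lipschitz $u\colon\R^n\to\R$,
\begin{equation}\label{eq:regular}
|D\cap B|\geq\frac{r^n}{\Lambda}\quad\text{and}\quad
\inf_{c\in\R}\int_{D\cap B}|u-c|\leq\Lambda r\int_{D\cap\Lambda B}|\nabla u|.
\end{equation}
The closure $D$ of a uniform domain is $(\Lambda,4\diam D)$-regular, with $\Lambda$ depending only on $n$ and the uniformity constant \cite[Lemma 4.2, Theorem 4.4]{BjS}. This applies in particular to smooth domains.

\begin{lemma}\label{lem:models}
There is $\Lambda_0=\Lambda_0(n)$ with the following property. For every smooth domain $N$ and axis $Z$, there is $\rho>0$ such that $N^\tau$ is $(\Lambda_0,\rho)$-regular for all sufficiently small $\tau$.
\end{lemma}

\begin{proof}
Consider the following finitely many models: $\R^n$, a closed half-space, and
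$$
\{(z,y)\in\R^{n-j}\times\R^j:|y|\geq1\},\qquad
\{(t,z,y)\in\R\times\R^{n-j-1}\times\R^j:(t,|y|)\in Q\},
$$
where $2\leq j\leq n$ in the first family and $2\leq j<n$ in the second. Since $j\geq2$, each model is the closure of an unbounded uniform domain. So the models and all their dilates are $(C,\infty)$-regular.

Each point of $N$ has a neighborhood in $\R^n$ with a $2$-bi-Lipschitz chart, independent of $\tau$, in which $N^\tau$ coincides for all small $\tau$ with a model dilated by $\tau$. Off $Z$, use a chart for $N$. On $Z$, use the coordinates of Definition \ref{def:drill} together with an orthonormal frame of the normal bundle; orthogonality to $\partial N$ allows us to make the derivative an isometry at the given point. Finitely many such charts cover $N$. Take $\rho$ to be a small multiple of a Lebesgue number of this cover, and transfer \eqref{eq:regular} from the models.
\end{proof}

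\subsection{Proof of Theorem \ref{thm:drill}}

\begin{proof}
\textbf{Step 1: Fixing the thresholds.}
Put $\rho_0=4\diam N_0$, and choose $\Lambda\geq\max\{1,\Lambda_0\}$ so that $N_0$ is $(\Lambda,\rho_0)$-regular. Set
$$
c_0=\frac{1}{2^{n+2}\Lambda},\qquad\theta=\frac{c_0}{2(\Lambda+1)}.
$$
Given $N_{k-1}$ and $Z_k$, take $\rho_k\leq\rho_{k-1}/2$ from Lemma \ref{lem:models}. It does not depend on $\tau_k$. For small $\tau_k$, the function
$$
\chi_k=\min\Big\{1,\Big(\frac{\dist(\cdot,Z_k)}{3\tau_k}-1\Big)_+\Big\}
$$
vanishes on $N_{k-1}\setminus N_k$. The $6\tau_k$-neighborhood of $Z_k$ has volume $O(\tau_k^2)$. We may therefore require $\tau_k$ to be so small that $N_k$ is $(\Lambda,\rho_k)$-regular and
\begin{equation}\label{eq:cutoff}
\int|\nabla\chi_k|\leq2^{-k}\theta\rho_k^{n-1},\qquad
\int(1-\chi_k)<2^{-k}\min\{\theta\rho_k^n,\epsilon\}.
\end{equation}
In particular $|N_0\setminus Y|<\epsilon$.

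\smallskip
\textbf{Step 2: An inequality with an error term.}
Write $\mu$ for Lebesgue measure restricted to $Y$. Let $B=B(x,r)$ with $x\in Y$ and $r\leq\rho_0$, and choose $j$ with $\rho_{j+1}<r\leq\rho_j$. By \eqref{eq:cutoff} we have $|N_j\setminus Y|\leq\theta r^n$, so
\begin{equation}\label{eq:AR}
\mu(B)\geq\frac{r^n}{2\Lambda}.
\end{equation}
This is Ahlfors regularity.

For $l>j$, the product $\chi=\chi_{j+1}\cdots\chi_l$ vanishes on $N_j\setminus N_l$ and satisfies $\int|\nabla\chi|\leq\theta r^{n-1}$ and $\int(1-\chi)\leq\theta r^n$. Let $f\colon\R^n\to[0,1]$ be Lipschitz. Apply \eqref{eq:regular} on $N_j$ to $f\chi$, and let $l\to\infty$. This gives
$$
\inf_c\int_B|f-c|\,d\mu\leq\Lambda r\int_{\Lambda B}|\nabla f|\,d\mu+\frac{c_0}{2}r^n.
$$
Now let $u$ be smooth on $\R^n$, let $t$ be a regular value, and put $E=\{u>t\}$. Take $f=\min\{1,(u-t)_+/s\}$, use the coarea formula, and let $s\to0$. The surface measures of $\{u=t'\}$ converge weakly as $t'\to t$, and $Y\cap\overline{\Lambda B}$ is compact. Hence
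\begin{equation}\label{eq:error}
\min\{\mu(B\cap E),\mu(B\setminus E)\}\leq\Lambda r\,\cH^{n-1}(\partial E\cap Y\cap\overline{\Lambda B})+\frac{c_0}{2}r^n.
\end{equation}

\smallskip
\textbf{Step 3: Removing the error.}
Suppose that $r\leq\rho_0/2$ and $\mu(B\cap E)\leq\mu(B)/2$. For $y\in Y\cap B\cap E$, let $s_y$ be the smallest number $s\in\{2r,r,r/2,\dots\}$ for which
$$
\mu(B(y,s)\setminus E)\geq c_0s^n.
$$
The number $2r$ qualifies by \eqref{eq:AR}, and small numbers do not because $E$ is open. By minimality and \eqref{eq:AR},
$$
\mu(B(y,s_y)\cap E)\geq\Big(\frac1{2\Lambda}-c_0\Big)\Big(\frac{s_y}{2}\Big)^n\geq c_0s_y^n.
$$
So \eqref{eq:error}, applied to $B(y,s_y)$, yields
$$
c_0s_y^{n-1}\leq2\Lambda\,\cH^{n-1}\big(\partial E\cap Y\cap\overline{B}(y,\Lambda s_y)\big).
$$
Apply the $5$-covering theorem to the balls $\overline B(y,\Lambda s_y)$ and sum. With $\lambda=2\Lambda+2$ and a constant $\Lambda'=\Lambda'(n,\Lambda)$, we obtain
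$$
\mu(B\cap E)\leq\Lambda'r\,\cH^{n-1}(\partial E\cap Y\cap\lambda B).
$$
Let $a$ be a median of $u$ on $Y\cap B$. Integrate over the regular values $t>a$, and do the same for $-u$. By Sard's theorem and the coarea formula,
$$
\int_B|u-a|\,d\mu\leq\Lambda'r\int_{\lambda B}|\nabla u|\,d\mu.
$$
A Lipschitz function on $Y$ extends to $\R^n$, and by mollification the inequality holds for the extension $u$. At almost every point of $Y$, the function $u$ is differentiable and $Y$ has density one, so $|\nabla u|=\Lip[u|_Y]$ there. Together with \eqref{eq:AR}, this is the $(1,1)$-Poincar\'e inequality for $r\leq2\diam N_0$. Larger radii follow at once.
\end{proof}

\section{Application: Sponges of prescribed topology}\label{sec:app}

Both constructions end with the same passage to the limit.

\begin{lemma}\label{lem:limit}
Let $K\subset\R^n$ be compact, let $N_0\supset N_1\supset\cdots$ be compact sets, and let $h_k$ be compactly supported homeomorphisms of $\R^n$. Suppose that $\sum_k\eta_k<\infty$, that
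\begin{equation}\label{eq:cauchy}
\|h_{k+1}-h_k\|\leq C\eta_k,\qquad\|h_{k+1}^{-1}-h_k^{-1}\|\leq C\eta_k,
\end{equation}
and that $h_k^{-1}(N_k)$ contains $K$ and lies within distance $\eta_k$ of $K$. Then $h_k$ converges uniformly to a homeomorphism $h$ with $h(K)=\bigcap_kN_k$.
\end{lemma}

\begin{proof}
The uniform limits of $h_k$ and $h_k^{-1}$ are continuous and mutually inverse. If $x\in K$, then $h_l(x)\in N_k$ for all $l\geq k$, so $h(x)\in\bigcap_kN_k$. If $y\in\bigcap_kN_k$, then $h^{-1}(y)=\lim_kh_k^{-1}(y)\in K$.
\end{proof}

In our applications the $h_k$ will be supported in one fixed ball, and hence so will $h$.

\subsection{Sets of codimension three}

\begin{proof}[Proof of $(1)\Rightarrow(2)$ and of the last claim in Theorem \ref{thm:main}]
A {\sc stage of size $\eta$} consists of a compactly supported homeomorphism $h$, a smooth domain $N$, and a block structure on $(N,h(K))$, such that
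$$
\diam B_v<\eta\quad\text{and}\quad\diam h^{-1}(B_v)<\eta\quad\text{for all }v.
$$
Every block meets $h(K)$, so $h^{-1}(N)$ lies within distance $\eta$ of $K$.

\smallskip
\textbf{Step 1: From one stage to the next.}
Let a stage of size $\eta$ and a number $\eta'>0$ be given. Fix a small $\delta>0$, to be specified below.

Lemma \ref{lem:full} gives $g_1$ such that $g_1h(K)$ is $\delta$-full in $N$. Apply Lemma \ref{lem:nbhd} to this set with a much smaller parameter $\epsilon$. We get an $\epsilon$-homeomorphism $g_2$ and a domain $M\subset\inte N$ with blocks $B_w^0$. Each point of $M$ is joined to $g_2g_1h(K)$ within a block, so $M$ is $2\delta$-full in $N$ when $\epsilon$ is small. Lemma \ref{lem:trade} then gives a $C\delta$-diffeomorphism $g_3$ such that $N'=g_3(M)$ is obtained from $N$ by thin drillings. Put
$$
g=g_3g_2g_1,\qquad h'=gh,\qquad B_w'=g_3(B_w^0).
$$

We choose $\delta$ so small that $\diam B_w'\leq C\delta<\eta'$. We also require that the $\delta$-neighborhood of each old block, each set of diameter $C\delta$, and the images of these sets under $h^{-1}$, all have diameter less than $\eta$. Afterwards we choose $\epsilon$ so small that the sets
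$$
h'^{-1}(B_w')=(g_1h)^{-1}\big(g_2^{-1}(B_w^0)\big)
$$
have diameter less than $\eta'$. This is possible because $(g_1h)^{-1}$ is uniformly continuous. The result is a stage of size $\eta'$.

By Lemma \ref{lem:full}, the map $g$ moves any point $y$ in $n+3$ steps. Each step has length less than $\eta$, both before and after applying $h^{-1}$. Since $h'^{-1}(gy)=h^{-1}(y)$, it follows that
$$
\|h'-h\|\leq(n+3)\eta\quad\text{and}\quad\|h'^{-1}-h^{-1}\|\leq(n+3)\eta.
$$

\smallskip
\textbf{Step 2: Iteration.}
Start from any stage $(h_0,N_0)$ of size $\eta_0$, and construct stages of sizes $\eta_k=2^{-k}\eta_0$. Lemma \ref{lem:limit} gives a homeomorphism $h$ with $h(K)=\bigcap_kN_k$ and $\|h-h_0\|\leq C\eta_0$. By Theorem \ref{thm:drill}, the set $h(K)$ is Ahlfors $n$-regular and satisfies a $(1,1)$-Poincar\'e inequality. It has empty interior because $K$ does.

For (2), take the initial stage from Lemma \ref{lem:nbhd} with a small parameter. For the last claim, take $h_0$ to be the identity and $N_0=B$, with the single block $B$.
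\end{proof}

\subsection{Manifolds}

Let $K$ be as in Theorem \ref{thm:manifold}, with $m\geq3$. Put $c=n-m$ and $I=[-1,1]$. Here explicit handles take the place of Lemmas \ref{lem:full} and \ref{lem:trade}.

\begin{lemma}\label{lem:crumple}
Let $e\colon K\times\R^c\to\R^n$ be an embedding that identifies $K\times I^c$, with straightened corners, diffeomorphically with a smooth domain $N$. Let $1\leq j\leq c$ and $\epsilon>0$. Then there are a continuous function $\psi\colon K\to I$ and a homeomorphism $g$ of $K\times\R^c$ such that:
\begin{enumerate}
\item $g$ is supported in $K\times(1+\epsilon)I^c$ and changes the $K$-coordinate by less than $\epsilon$;
\item $eg$ identifies $K\times I^c$, in the same sense, with a domain obtained from $N$ by thin drillings;
\item for $s\in I^c$, the point $g(x,s)$ is within $\epsilon$ of the point obtained from $(x,s)$ by replacing $s_j$ with $\psi(x)$.
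\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $j=1$. Take a handle decomposition of $K$ with handles of diameter less than a small number $a$. Write $K=H_-\cup S\cup H_+$, where $H_-$ is the union of the handles of index at most one, $S\cong\partial H_-\times[0,1]$ is a collar whose lines have diameter less than $a$, and $H_+$ is the union of the remaining handles. Then $H_+$ is built on $S$ from handles of index at least two. Read upside down, $H_-$ is built on $S$ from handles of index $m-1$ and $m$. These indices are also at least two, since $m\geq3$.

Consider the subset
$$
W=(H_-\times[1-a,1])\cup(S\times I)\cup(H_+\times[-1,-1+a])
$$
of $K\times I$. Let $\psi$ be a smooth function that equals $1-a/2$ on $H_-$, equals $-1+a/2$ on $H_+$, and decreases along the collar lines. A map preserving the vertical lines squeezes $K\times I$ onto the band $\{|s_1-\psi(x)|\leq a/2\}$. Near $S\times I$, both this band and $W$ are products of $\partial H_-$ with a planar strip. A planar isotopy of the strips takes the band to $W$ and moves points by $O(a)$. Thus $K\times I^c$ is carried onto $W\times I^{c-1}$ by a map with properties (1) and (3).

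We now rebuild $K\times I$ from $W$. For each $i$-handle $k$ of $H_+$, in order of increasing index, attach $k\times[-1+2a,1]$. This is an $i$-handle with the same slices as $k$. Next attach the sets $k\times[-1+a,-1+2a]$ in the same order. These are $(i+1)$-handles of diameter $O(a)$. Treat the region under $H_-\times[1-a,1]$ symmetrically. Taking the product with $I^{c-1}$ changes neither indices nor slices.

So $N$ is obtained from $e(W\times I^{c-1})$ by at most $4n$ rounds of handles of index at least two, whose slices are as small as we like. Lemma \ref{lem:handles} provides a small correction, supported near $N$, after which (2) holds as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:manifold} for $m\geq3$]
Fix product coordinates on a tubular neighborhood of $K$. We construct tubes $T_k=K\times a_kI^c$ and homeomorphisms $h_k$, with $N_k=h_k(T_k)$, so that the fibers of $T_k$ and their images under $h_k$ have diameter less than $\eta_k=2^{-k}\eta_0$. To begin, let $a_0$ be small and let $h_0$ be a small homeomorphism that straightens the corners.

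Given $T_k$ and $h_k$, rescale the fibers so that $h_k$ defines an embedding $e$ as in Lemma \ref{lem:crumple}. Apply that lemma successively for $j=1,\dots,c$. Choose each $\epsilon$ small in terms of the modulus of continuity of the embedding constructed so far. By (3), the composition $g$ of the resulting maps has the property that $eg(x,s)$ is as close as we like to
$$
e(x,\psi_1(x),\dots,\psi_c(x))\quad\text{for all }s\in I^c.
$$
Hence we can make the images of the fibers smaller than $\eta_{k+1}$.

Choose $a_{k+1}<a_k$ so that the fibers of $T_{k+1}$ are also smaller than $\eta_{k+1}$. Let $\sigma$ stretch $T_{k+1}$ onto $T_k$ along the fibers, with support close to $T_k$, and put $h_{k+1}=h_kg\sigma$. By (2), $N_{k+1}$ is obtained from $N_k$ by thin drillings. By (1), the map $g\sigma$ moves each point within a small neighborhood of one fiber of $T_k$, which gives \eqref{eq:cauchy}. Lemma \ref{lem:limit} and Theorem \ref{thm:drill} complete the proof, since $\eta_0$ is arbitrary.
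\end{proof}

\subsection{Necessity of the topological conditions}

The implication $(2)\Rightarrow(3)$ in Theorem \ref{thm:main} is immediate. The next lemma gives $(3)\Rightarrow(1)$, and with it Corollary \ref{cor:abstract} and the case $m\leq2$ of Theorem \ref{thm:manifold}.

\begin{lemma}\label{lem:necessary}
A Loewner sponge $Y\subset\R^d$, $d\geq3$, is connected, locally connected, and has the disjoint arcs property.
\end{lemma}

\begin{proof}
Complete doubling spaces with a Poincar\'e inequality are quasiconvex \cite{Ch}, which gives the first two claims. By H\"older's inequality, $Y$ has a $(1,d)$-Poincar\'e inequality. Put $q=d/(d-1)$, and note that $q<2$.

For distinct $x,y\in Y$, let $\nu$ be the finite measure $(|z-x|^{1-d}+|z-y|^{1-d})\,dz$ on $Y$. By Keith's theorem \cite[Theorem 2]{Ke}, there is $L=L(Y)$ such that the rectifiable curves from $x$ to $y$ in $Y\cap\overline B(x,L|x-y|)$ have positive $d$-modulus with respect to $\nu$. A Borel curve family of positive finite $d$-modulus carries a probability measure whose mean arc-length measure has a density in $L^q(\nu)$; see \cite{ADS}. We thus obtain a probability measure $\pi_{xy}$ on these curves with
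$$
\int\!\!\int_\gamma f\,ds\,d\pi_{xy}(\gamma)=\int_Yfw\,dz,\qquad w\in L^q_{\rm loc}(Y\setminus\{x,y\}),
$$
for all Borel $f\geq0$.

Fix a compact set $F\subset Y\setminus\{x,y\}$, and consider the dyadic cubes $R$ of small side $r$ that meet $F$. Let $\pi_{xy}[R]$ be the probability that the curve meets $R$. Such a curve has length at least $r$ in $3R$, so
$$
\pi_{xy}[R]\leq\frac1r\int_{Y\cap3R}w\leq C_d\|w\|_{L^q(Y\cap3R)}.
$$
Therefore $\sum_R\pi_{xy}[R]^q$ stays bounded and $\max_R\pi_{xy}[R]\to0$ as $r\to0$. As $q<2$, this gives $\sum_R\pi_{xy}[R]^2\to0$.

It follows that almost every curve misses any given point other than $x$ and $y$. Moreover, let $x,y,x',y'$ be distinct, and let $F$ avoid all four points. Independent curves with laws $\pi_{xy}$ and $\pi_{x'y'}$ meet in $F$ with probability at most $\sum_R\pi_{xy}[R]\pi_{x'y'}[R]$, which tends to zero by the Cauchy--Schwarz inequality. So the two curves are almost surely disjoint.

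Given two paths in $Y$, follow each by a fine chain of points, with all points distinct. Join consecutive points by independent random curves. Almost surely this produces disjoint approximations.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:menger}]
Let $N_0$ be a ball. Given $N_k$, take a decomposition into very small handles, and apply Lemma \ref{lem:handles} to those of index at least two. The resulting domain $N_{k+1}$ is the image, under a small diffeomorphism, of the union of the $0$- and $1$-handles. So we may arrange that it is covered by closed sets of diameter less than $2^{-k}$, no three of which meet. Then $Y=\bigcap_kN_k$ has topological dimension one, and by Theorem \ref{thm:drill} it is a $1$-Poincar\'e sponge. A one-dimensional, locally connected continuum with the disjoint arcs property is a Menger curve \cite{Be}, so Lemma \ref{lem:necessary} finishes the proof.
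\end{proof}

\section{General topological results}\label{sec:top}

We will use the following elementary observation. A finite cover of a locally connected continuum by connected open sets can be {\sc shrunk}: there is a cover by connected open sets, with closures inside the original ones, in which the same pairs intersect. We may also ask each new set to contain a given compact subset of the old one. Indeed, every compact subset of a connected open set lies in a connected open set with closure in the latter.

\subsection{Neighborhoods with small blocks}

\begin{proof}[Proof of Lemma \ref{lem:nbhd}]
Let $a$ be a small multiple of $\epsilon$. Cover $\R^n$ by $n+1$ families, each consisting of disjoint open sets of diameter less than $a$. Among the components of their intersections with $K$, choose finitely many sets $A_v$ that cover $K$. After shrinking, disjoint sets $A_v$ have disjoint closures. Color each index by the family it came from.

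Let $\cT$ be a rectilinear triangulation of $\R^n$ with very small mesh. By (T1) we may assume that $K$ misses the dual $2$-skeleton. The complement of the dual $2$-skeleton is ruled by segments, each in one simplex, along which it retracts to the $(n-3)$-skeleton. Call the retraction $\rho$, and let $Q_v$ be the smallest subcomplex containing $\rho(\overline{A_v})$. It is connected. If the mesh and the first move are small enough, then $Q_v$ meets $Q_w$ only when $A_v$ meets $A_w$.

We enlarge these complexes by straight cones with nearby apexes. First, for each pair $v\neq w$ with $Q_v\cap Q_w\neq\emptyset$, add to both $Q_v$ and $Q_w$ a cone over the vertices of $Q_v\cap Q_w$. Then add to each enlarged complex a cone over its $1$-skeleton. The affine hull of an edge and a simplex of dimension at most $n-3$ is a proper subspace. So for generic apexes, each cone is embedded and meets the earlier complex only in its base.

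The resulting complexes $P_v$ are simply connected, have dimension at most $n-3$, and have diameter at most $Ca$. Each $P_v\cap P_w$ is connected, and it is nonempty only if $Q_v\cap Q_w$ is.

Take a fine triangulation in which all $P_v$ are subcomplexes. Let $B_v$ be the closed simplicial neighborhood of $P_v$ in the second barycentric subdivision. Then $B_v$ deformation retracts to $P_v$, and $B_v\cap B_w$ is the corresponding neighborhood of $P_v\cap P_w$. The union $M=\bigcup_vB_v$ consists of the handles associated with the simplices of $\bigcup_vP_v$.

Sliding along the ruling segments, we bring each point of $K$ so close to its image under $\rho$ that $\overline{A_v}\subset\inte B_v$ for all $v$. Finally, a small homeomorphism replaces the handles by smooth ones.
\end{proof}

\subsection{Making a set full}

An embedding $\alpha$ of a finite graph $G$ in $K$ is {\sc negligible} if $U\setminus\alpha(G)$ is connected and dense in $U$, for every connected open $U\subset K$. By Lemma \ref{lem:baire}, every map $G\to K$ can be approximated by negligible embeddings. The next lemma says that such a graph can be moved without disconnecting the members of a cover.

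\begin{lemma}\label{lem:finger}
Let $K$ be admissible. Let $\{E_i\}$ be a finite cover of $K$ by connected, relatively open sets, with $E_i\subset W_i$ for open sets $W_i\subset\R^n$. Let $\alpha\colon G\to K$ be a negligible embedding, and let $H\colon G\times[0,1]\to\R^n$ be a homotopy with $H_0=\alpha$. Suppose that $G$ is covered by closed, possibly empty sets $G_i$ with
$$
\alpha(G_i)\subset E_i\quad\text{and}\quad H(G_i\times[0,1])\subset W_i.
$$
Then for every $\epsilon>0$ there are a homeomorphism $g$ of $\R^n$ and a cover of $g(K)$ by connected, relatively open sets $E_i'$ such that:
\begin{enumerate}
\item $\|g\alpha-H_1\|<\epsilon$ and $g\alpha(G_i)\subset E_i'\subset W_i$;
\item $E_i'$ meets $E_j'$ whenever $E_i$ meets $E_j$;
\item if $g(z)\neq z$, then $z,g(z)\in W_i$ for some $i$ with $G_i\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $F_i=\{\alpha(x):H(\{x\}\times[0,1])\not\subset W_i\}$ is closed and misses $\alpha(G_i)$. So the open sets $E_i\setminus F_i$ still cover $K$. As $\alpha$ is negligible, they are connected and the same pairs intersect. Shrink them to sets $E_i''\supset\alpha(G_i)$.

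By compactness, if $\alpha(x)$ is close enough to $\overline{E_i''}$, then the track $H(\{x\}\times[0,1])$ lies at a definite distance from $\R^n\setminus W_i$. The same is true of $\overline{E_i''}$ itself, and of the tracks of points in $G_i$. Apply Lemma \ref{lem:push} with a sufficiently small $\epsilon$, and put $E_i'=g(E_i'')$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:full}]
\textbf{Step 1: Labels.}
Subdivide the triangulation of $N$ barycentrically, at least once, until all stars have diameter less than $\delta/2$. The blocks and their unions are then full subcomplexes. For a vertex $p$, let $U_p$ be the intersection of its open star with $\inte N$, and put
$$
O_v=\bigcup_{p\in B_v}U_p.
$$
Deleting $\partial N$ from an open subset of $N$ does not change its homotopy type. Hence each $U_p$ is contractible, and $U_p\cap U_q$ is contractible when $pq$ is an edge and empty when $p,q$ are not adjacent or equal. Likewise, $O_v$ is homotopy equivalent to $B_v$, and $O_v\cap O_w$ to $B_v\cap B_w$.

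A {\sc label} is a pair $t=(v,p)$ with $p$ a vertex of $B_v$; its {\sc class} is $v$. Distinct labels $(v,p)$ and $(w,q)$ are {\sc adjacent} if $p=q$, or if $v=w$ and $pq$ is an edge. Our goal is to move $K$ until it has a cover by connected, relatively open sets $E_t$ such that
\begin{equation}\label{eq:goal}
E_{(v,p)}\subset U_p,\qquad E_t\cap E_{t'}\neq\emptyset\ \text{ for adjacent }t,t',
\end{equation}
with each $E_t$ nonempty.

This implies that $K$ is $\delta$-full. The first requirement is clear. For the second, let $\gamma$ be a path in $N$ from a point of $E_{(v,p)}$ to a point of $E_{(w,q)}$. There is an edge path from $p$ to $q$ whose vertices have open stars meeting $\gamma$. Each edge lies in a block, so this edge path lifts to a chain of adjacent labels from $(v,p)$ to $(w,q)$. The union of the corresponding sets $E_t$ is path connected and lies within $\delta$ of $\gamma$.

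\smallskip
\textbf{Step 2: Installing a graph.}
Let $G$ be the adjacency graph of the labels. Let $G_t$ be the union of the vertex $t$ and the closed half-edges at $t$. Choose a map $\beta\colon G\to\inte N$ with $\beta(G_{(v,p)})\subset U_p$. By Definition \ref{def:block}(2) and the connectedness of the $A_v$, there is also a map $\alpha\colon G\to K$ with $\alpha(G_{(v,p)})\subset A_v$. We may take $\alpha$ to be a negligible embedding.

There is a homotopy $H$ from $\alpha$ to $\beta$ with $H(G_{(v,p)}\times[0,1])\subset O_v$. To construct it, use the connectedness of $O_v$ at the vertices, the connectedness of $O_v\cap O_w$ at the midpoints of edges, and the simple connectivity of $O_v$ on the half-edges.

Apply Lemma \ref{lem:finger} to the sets $A_v\subset O_v$, with $G_v=\bigcup_pG_{(v,p)}$. Rename the moved objects. We now have a cover of $K$ by connected open sets $A_v\subset O_v$, and
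$$
\alpha(G_{(v,p)})\subset A_v\cap U_p.
$$

Regard each component of $A_v\cap U_p$ as a {\sc piece} with label $(v,p)$. The piece containing $\alpha(G_t)$ is the {\sc main piece} $E_t$. The pieces of class $v$ cover the connected set $A_v$. So we can retain a finite family of pieces that covers $K$, includes all main pieces, and has connected union within each class. The main pieces satisfy \eqref{eq:goal}, but they need not cover $K$.

\smallskip
\textbf{Step 3: Absorbing the other pieces.}
Suppose that the class $v$ has a piece that is not main. Since the union of the class is connected, some such piece $S$, with label $t=(v,p)$, meets a main piece $E_{t'}$ with $t'=(v,q)$.

If $p=q$, merge $S$ into $E_t$. Otherwise $t$ and $t'$ are adjacent, so $E_{t'}$ meets both $S$ and $E_t$. Choose a negligible arc $\alpha\colon[0,1]\to E_{t'}$ with $\alpha(0)\in S$ and $\alpha(1)\in E_t$. Since $U_q$ is contractible and $U_p\cap U_q$ is connected, $\alpha$ is homotopic within $U_q$, with fixed endpoints, to a path in $U_p\cap U_q$.

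Apply Lemma \ref{lem:finger} to the cover by all retained pieces, each taken inside the set $U$ of its label. Assign the closed sets $[0,1]$, $\{0\}$ and $\{1\}$ to $E_{t'}$, $S$ and $E_t$, respectively, and the empty set to the other pieces. The resulting homeomorphism is supported in $O_v$. Afterwards the arc lies in $U_p$ and joins $S$ to $E_t$. Replace these two pieces by the component of $K\cap U_p$ that contains them, and declare it to be the main piece with label $t$.

No intersection between pieces has been lost, so all the properties from the end of Step 2 persist. The number of pieces has dropped by one. After finitely many repetitions only main pieces remain, and our goal is reached.

Carry out this step one color at a time. For indices of one color the sets $O_v$ are disjoint, so the homeomorphisms for that color, taken together, move each point within a single $O_v$. With the homeomorphism of Step 2, we have the required $n+2$ factors.
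\end{proof}

\subsection{Trading small handles}

\begin{proof}[Proof of Lemma \ref{lem:trade}]
Call a set \emph{small} if its diameter is at most $C\delta$. Write $D\approx D'$ if a $C\delta$-diffeomorphism carries $D$ onto $D'$. The number of operations below is bounded in terms of $n$, so $C$ remains under control. We take $\delta$ so small that every small loop in $N$ bounds a small singular disk in $N$; this follows by coning and using the nearest point retraction to $N$.

A \emph{chain} is a sequence of at most $2n$ rounds of small handles, in order of nondecreasing index, that leads from a domain $M'\approx M$ to $N$. A fine smooth triangulation of $\overline{N\setminus M}$ provides a chain. The hypotheses on $M$ pass to $M'$ with $C\delta$ in place of $\delta$, so we keep writing $M$ for the initial domain. By Lemma \ref{lem:handles}, it suffices to find a chain with no handles of index $0$ or $1$.

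Let $i\in\{0,1\}$. Suppose that the chain has no handles of index less than $i$, and that those of index $i$ form a single round. We remove this round. Let $M_i$ and $M_{i+1}$ be the manifolds obtained by attaching all handles of index at most $i$ and at most $i+1$, respectively.

\smallskip
\textbf{Step 1: Pushing into a boundary.}
A singular $j$-disk can be pushed out of a round of small handles of index greater than $j$, with displacement at most $C\delta$: perturb it off the cocores, then push radially along the slices. Read upside down, both $M$ and $M_{i+1}$ are built on collars of their boundaries from handles of index at least three. Also, $N$ is built on $M_{i+1}$ from handles of index at least $i+2$. Consequently:
\begin{enumerate}
\item[(a)] a small path in $M$ with endpoints on $\partial M$ can be replaced by a small path in $\partial M$ with the same endpoints;
\item[(b)] a small singular $(i+1)$-disk in $N$ with boundary in $\partial M_{i+1}$ can be replaced by a small one in $\partial M_{i+1}$ with the same boundary.
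\end{enumerate}

\smallskip
\textbf{Step 2: Finding spheres and disks.}
For each $i$-handle $k$ we choose a small embedded $i$-sphere $c_k\subset\partial M_i$ that crosses the belt sphere of $k$ exactly once and misses the other $i$-handles.

If $i=0$, let $c_k$ consist of a point of $\partial k$ and a point of $\partial M$ that are joined by a small path in $N$. These exist because $M$ is full.

If $i=1$, take an arc on $\partial k$ that runs once along the handle. By fullness and (a), its ends are joined by a small path in $\partial M$. Reroute this path around the feet of the $1$-handles, which are disjoint small balls in $\partial M$. The resulting loop is $c_k$.

By general position the $c_k$ are embedded and disjoint, and they miss the attaching spheres of the $(i+1)$-handles. After making those handles thinner, we have $c_k\subset\partial M_i\cap\partial M_{i+1}$. Each $c_k$ bounds a small singular disk in $N$, and by (b) it bounds one in $\partial M_{i+1}$. Since $2(i+1)<n-1$, general position makes these disks $\Delta_k$ embedded and pairwise disjoint.

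\smallskip
\textbf{Step 3: The trade.}
Add to $M_{i+1}$ a thin bump over a neighborhood of each $\Delta_k$. The result is $\approx M_{i+1}$. Each bump splits into a small $(i+1)$-handle $k'$, attached along $c_k$, and a small $(i+2)$-handle.

The handles $k'$ are disjoint from the old $(i+1)$-handles, so they can be attached to $M_i$ first. By the choice of $c_k$, the handle $k'$ cancels $k$: the union $k\cup k'$ is a small ball attached to $M$ along a disk in $\partial M$. These balls are disjoint, so
$$
M_i\cup\bigcup_kk'\approx M.
$$
Starting from this domain, attach the old $(i+1)$-handles, then the new $(i+2)$-handles, and then the remaining rounds. After adjusting by $C\delta$-diffeomorphisms, this is a chain without $i$-handles. Doing this for $i=0$ and then for $i=1$ proves the lemma.
\end{proof}

\appendix
\section{On moving graphs inside a continuum}\label{app}

\begin{lemma}\label{lem:baire}
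Let $K$ be a locally connected continuum with the disjoint arcs property, and let $G$ be a finite graph. Then negligible embeddings are dense among the continuous maps $G\to K$.
\end{lemma}

\begin{proof}
By local path connectedness, a small perturbation of a map on a closed subarc of $G$ extends to a small perturbation on $G$. So the disjoint arcs property lets us separate the images of two disjoint subarcs. Working one edge at a time, it also lets us separate the image of $G$ from a perturbation of any given path.

Fix a countable basis of connected open subsets of $K$. Each of the following conditions on $\alpha\colon G\to K$ is then open and dense:
\begin{enumerate}
\item two given disjoint closed subarcs of $G$ have disjoint images;
\item for a given connected finite union $U'$ of basis sets, and given basis sets $V_1,V_2\subset U'$, some path in $U'\setminus\alpha(G)$ joins $V_1$ to $V_2$.
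\end{enumerate}
By Baire's theorem, a generic $\alpha$ satisfies (1) for a countable family of pairs that separates points, and satisfies all instances of (2). It is then an embedding. Taking $U'=V_1=V_2$ shows that its image is nowhere dense.

Finally, let $U$ be open and connected, and let $x_1,x_2\in U\setminus\alpha(G)$. Choose basis sets with $x_j\in V_j\subset U\setminus\alpha(G)$, and a connected finite union $U'\subset U$ that contains both. By (2), the points $x_1$ and $x_2$ are joined in $U\setminus\alpha(G)$.
\end{proof}

\begin{lemma}\label{lem:push}
Let $n\geq5$, let $K\subset\R^n$ be tame of codimension three, and let $\alpha\colon G\to K$ be an embedding of a finite graph. Let $H\colon G\times[0,1]\to\R^n$ be a homotopy with $H_0=\alpha$, and let $\epsilon>0$. Then there is a homeomorphism $g$ of $\R^n$ with $\|g\alpha-H_1\|<\epsilon$ and with the following properties:
\begin{enumerate}
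\item if $g(z)\neq z$, then for some $x\in G$ both $z$ and $g(z)$ lie within $\epsilon$ of the track $H(\{x\}\times[0,1])$;
\item if $z\in K$ and $|g(z)-z|\geq\epsilon$, then this $x$ can be chosen with $|z-\alpha(x)|<\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
All preliminary moves will be much smaller than $\epsilon$ and supported near the tracks. By (T2) we may assume that $\alpha$ is linear on each edge of a subdivision of $G$. Since $n\geq5$, general position lets us assume that $H$ is a bi-Lipschitz embedding which is smooth on the product of each edge with $[0,1]$. Put $L=H(G\times[0,1])$.

Choose $s>0$ so that $|H(x,t)-\alpha(x)|<\epsilon/4$ for $t\leq s$. Apply (T1) successively to the smooth rectangles that make up $H(G\times[s,1])$. We may then assume that $K$ misses this set. These moves can be taken to fix $\alpha(G)$.

The formula $V(H(x,t))=(1-t)\,\partial_tH(x,t)$ defines a Lipschitz vector field on $L$. Extend it to a Lipschitz vector field on $\R^n$. Its flow preserves each track, and for large $T$ the time-$T$ map takes $\alpha$ to within $\epsilon/4$ of $H_1$.

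Let $\phi\colon\R^n\to[0,1]$ be Lipschitz, equal to one on $L$, and supported in the $a$-neighborhood of $L$. Let $g$ be the time-$T$ map of $\phi V$. An orbit of $\phi V$ runs along an orbit of $V$, at no greater speed. So by Gronwall's inequality, a point within $a$ of $H(x,t)$ stays within $ae^{T\Lip(V)}$ of the track of $x$. This gives (1) when $a$ is small. If also $a<\dist(K,H(G\times[s,1]))$, then for a moved point of $K$ we have $t<s$, which gives (2).
\end{proof}

\end{document}
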